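\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pen}{pen}

\title{Multiscale spectral estimators for smooth covariance functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study estimation of the covariance function of a random curve from $n$ independent copies, each measured with noise at $p\ge2$ random points. For a covariance function of H\"older smoothness $s$, the known bounds on the integrated squared error have the bivariate order $n^{-1}+(np^2)^{-2s/(2s+2)}$. We show that this order is not optimal. The minimax rate is
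\[
n^{-1}+(np)^{-2s/(2s+1)}+(np^2)^{-2s/(2s+1+s/(s+1))}.
\]
For twice differentiable covariance functions and sparse data this gives $n^{-12/17}$ in place of $n^{-2/3}$. The rate is attained adaptively, without logarithmic loss, by thresholding eigenvalues separately at each scale. No smoothness of the mean or of the design density is needed. We also determine the minimax rate on domains of any dimension, for Besov classes, and under additional decay of the eigenvalues. Finally, we prove that no linear smoother of the raw covariances improves on the bivariate order.
\end{abstract}

\noindent\textit{Key words and phrases.} Covariance function, functional data, minimax rate, positive definite kernel, sparse design.

\section{Introduction}\label{sec1}

In many longitudinal studies each subject is examined only a few times, at dates which differ from one subject to the next. Such data are commonly described by the model
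\begin{equation}\label{model}
W_{ij}=X_i(T_{ij})+\delta_{ij},\qquad i=1,\ldots,n,\quad j=1,\ldots,p.
\end{equation}
Here $X_1,\ldots,X_n$ are i.i.d.\ copies of a measurable random function $X$ on $I=[0,1]^d$, the design points $T_{ij}$ are i.i.d.\ with density $f$, and the errors $\delta_{ij}$ are i.i.d.\ and centered. The three families are independent. Only the pairs $(T_{ij},W_{ij})$ are observed, and $p\ge2$ may be bounded or may grow with $n$. Curves correspond to $d=1$. With $\mu=\E(X)$, our aim is to estimate the \textit{covariance function}
\[
\Gamma(t,t')=\E\bigl((X(t)-\mu(t))(X(t')-\mu(t'))\bigr)
\]
with respect to the loss $\|\widehat\Gamma-\Gamma\|^2=\int_{I^2}(\widehat\Gamma-\Gamma)^2$. Principal component analysis, the reconstruction of individual curves and many regression procedures start from such an estimate; see Yao, M\"uller and Wang \cite{YMW} and Hall, M\"uller and Wang \cite{HMW}.

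The usual approach is to apply a bivariate smoother to the products $W_{ij}W_{ij'}$, $j\ne j'$, after centering. The usual assumption is that $\Gamma$ has $s$ bounded derivatives, most often with $s=2$. For $d=1$ this leads to an error of order
\begin{equation}\label{classical}
n^{-1}+(np^2)^{-2s/(2s+2)};
\end{equation}
see Zhang and Wang \cite{ZW} for local linear smoothers, Xiao \cite{Xi} for penalized splines, and Li and Hsing \cite{LH} for related uniform bounds. The second term is the optimal rate for a regression surface observed at $np^2$ points, and regression rates continue to serve as the benchmark for sparse designs (Terada and Yara \cite{TY}). Univariate rates are available when smoothness is instead imposed on the sample paths or in a tensor product sense (Cai and Yuan \cite{CY}, Chang and Hu \cite{CH}).

In a recent paper Yan and Yao \cite{YY} point out that the bounds in \cite{LH,Xi,ZW} come without matching lower bounds. They prove that (\ref{classical}) is minimax when the smoothness of $\Gamma$ is measured in $L^2$. That class is larger than a H\"older ball, so their result leaves open the optimal rate under the classical assumption of bounded derivatives. In ordinary regression the two kinds of classes have the same rate.

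For covariance functions they do not. We prove that over a H\"older ball of any order $s>0$ the minimax risk is of exact order
\begin{equation}\label{rate}
\mathcal R_{n,p}=n^{-1}+(np)^{-2s/(2s+d)}+(np^2)^{-2s/(2s+d+\theta)},
\end{equation}
with $\theta=ds/(s+d)$, for all $n$ and $p$. Since $\theta<d$, a covariance function behaves statistically like a function of fewer than $2d$ variables. If $d=1$, $s=2$ and $p$ is bounded, the rate is $n^{-12/17}$, whereas (\ref{classical}) gives $n^{-2/3}$.

The argument builds on an idea of Crambes, Kneip and Sarda \cite{CKS}, who study prediction in functional linear regression. They split a covariance operator into its $k$ leading components and a remainder. The first part is controlled by its rank, while in the second the decay of the eigenvalues is multiplied by a factor coming from smoothness. No relation between the eigenfunctions and the smoothing basis is required. We apply this splitting to each resolution level of $\Gamma$ itself. Because $\Gamma$ is nonnegative definite, its smoothness supplies both factors, and each level turns out to be close to a matrix of low rank.

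Section \ref{sec2} defines an estimator which exploits this structure. In Section \ref{sec3} we derive its rate of convergence and show that no estimator does better. The results cover all classes between the H\"older case and the $L^2$ case of \cite{YY}, with a value of $\theta$ that depends on the class. A comparison with related work is given in Section \ref{sec32}. In Section \ref{sec4} we show that linear smoothers cannot reach the optimal rate. The remaining proofs are collected in Section \ref{sec5}.

\section{Multiscale spectral estimation of the covariance function}\label{sec2}

Fix an integer $m\ge2$. For $l=0,1,\ldots$ divide $I$ into $2^{ld}$ congruent cubes, called cells. Let $V_l$ be the space of functions which, on each cell, are polynomials of degree less than $m$ in each variable, and set $V_{-1}=\{0\}$. These spaces are nested, and $V_l$ has dimension $N_l=m^d2^{ld}$. By rescaling a fixed orthonormal basis of $V_0$ to each cell we obtain an orthonormal basis of $V_l$, which we write as a vector $\phi_l(t)\in\mathbb R^{N_l}$. It satisfies $\|\phi_l(t)\|^2\le CN_l$ with $C$ depending only on $m$ and $d$.

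We identify a kernel with its integral operator on $L^2(I)$, and an $N_l\times N_l$ matrix $A$ with the kernel $\phi_l(t)^\top A\phi_l(t')$ in $V_l\otimes V_l$. The symbol $\|\cdot\|$ then stands consistently for the Euclidean, $L^2$ and Hilbert--Schmidt norms. The operator norm is $\|\cdot\|_\op$.

We begin with a preliminary estimator at each resolution. Let
\begin{gather*}
\widehat G_l=\frac1{np}\sum_{i,j}\phi_l(T_{ij})\phi_l(T_{ij})^\top,\qquad
\widehat v_l=\frac1{np}\sum_{i,j}W_{ij}\phi_l(T_{ij}),\\
\widehat S_l=\frac1{np(p-1)}\sum_{i}\sum_{j\ne j'}W_{ij}W_{ij'}\phi_l(T_{ij})\phi_l(T_{ij'})^\top .
\end{gather*}
Given a lower bound $f_0>0$ for the design density, let $\check G_l$ be obtained from $\widehat G_l$ by raising to $f_0$ all eigenvalues smaller than $f_0$. Put
\[
\widetilde\Gamma_l=\check G_l^{-1}\bigl(\widehat S_l-\widehat v_l\widehat v_l^\top\bigr)\check G_l^{-1},\qquad \widetilde\Gamma_{-1}=0 .
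\]
This is the off-diagonal projection estimator used in \cite{CH,YY}, adjusted for unknown $f$ and $\mu$.

The increments $\widetilde\Theta_l=\widetilde\Gamma_l-\widetilde\Gamma_{l-1}$ are symmetric kernels in $V_l\otimes V_l$, and we regularize them one at a time. Define
\begin{equation}\label{thresholds}
\omega_l=\Bigl(\frac{N_l}{np}\Bigr)^{1/2},\qquad
\tau_l=\frac{\omega_l}{\sqrt p}+(l+1)^6\omega_l^2,\qquad
\pen_l(A)=\tau_l^2\rank(A)+\omega_l^2\mathbf 1_{\{A\ne0\}} .
\end{equation}
For a constant $\rho>0$, let $\widehat\Theta_l$ minimize
\begin{equation}\label{criterion}
\|\widetilde\Theta_l-A\|^2+\rho\pen_l(A)
\end{equation}
over all symmetric $A\in V_l\otimes V_l$. With $J$ the largest integer such that $2^{Jd}\le np$, our estimator is
\[
\widehat\Gamma=\sum_{l=0}^J\widehat\Theta_l .
\]

Problem (\ref{criterion}) has an explicit solution. Let $\tilde\lambda_1,\tilde\lambda_2,\ldots$ be the eigenvalues of $\widetilde\Theta_l$. If $\sum_j(\tilde\lambda_j^2-\rho\tau_l^2)_+\le\rho\omega_l^2$, then $\widehat\Theta_l=0$. Otherwise $\widehat\Theta_l$ consists of those spectral components of $\widetilde\Theta_l$ for which $\tilde\lambda_j^2>\rho\tau_l^2$. Rank penalties of this type were analyzed by Bunea, She and Wegkamp \cite{BSW}. Chang and Hu \cite{CH} threshold singular values in dyadic blocks for other classes of covariance functions. The second term of our penalty accounts for a part of the noise which is caused by dependence within curves and may itself have low rank.

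\begin{remark}
The kernel $\widehat\Gamma$ need not be nonnegative definite. Deleting its negative eigenvalues is a projection onto a convex set containing $\Gamma$, so all upper bounds below remain valid after this correction.
\end{remark}

\section{Theoretical results}\label{sec3}

\subsection{Rates of convergence for multiscale spectral estimators}\label{sec31}

Throughout, $n\ge1$ and $p\ge2$ are arbitrary. The letter $C$ denotes constants which depend only on $d$, $m$ and the quantities appearing in the assumptions in force. Our basic condition is the following.
\begin{itemize}
\item[(A.1)] There are constants $0<f_0\le1\le f_1$ and $C_1>0$ such that $f_0\le f\le f_1$,
\[
\sup_{t\in I}\E\exp(|X(t)|/C_1)\le2\quad\text{and}\quad \E\exp(|\delta_{11}|/C_1)\le2 .
\]
\end{itemize}
No smoothness of $f$ or $\mu$ will be assumed.

Let $P_l$ be the orthogonal projection onto $V_l$ for the inner product with weight $f$. As an operator on $L^2(I)$ it has norm at most $(f_1/f_0)^{1/2}$, and we denote its adjoint there by $P_l^*$. The covariance of $P_lX$ is $\Gamma_l=P_l\Gamma P_l^*$, and the target of $\widehat\Theta_l$ is $\Theta_l=\Gamma_l-\Gamma_{l-1}$. Finally, set
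\[
\varepsilon_l^2=\E\Bigl(\inf_{v\in V_l}\|X-\mu-v\|^2\Bigr),\qquad l\ge-1 .
\]
Our first result bounds the error at each level without any condition on $\Gamma$ beyond (A.1).

\begin{theorem}\label{thm1}
Under assumption \textup{(A.1)} there are constants $\rho_0$ and $C$, depending only on $d,m,f_0,f_1,C_1$, such that for all $\rho\ge\rho_0$ and $0\le l\le J$,
\begin{equation}\label{oracle}
\E\|\widehat\Theta_l-\Theta_l\|^2\le\min_A\bigl\{3\|\Theta_l-A\|^2+4\rho\pen_l(A)\bigr\}
+C\Bigl(\frac{\varepsilon_{l-1}+\omega_l^2}{n}+\frac1{np}\Bigr),
\end{equation}
where $A$ ranges over the symmetric elements of $V_l\otimes V_l$.
\end{theorem}

To obtain rates we need to know how well $\Theta_l$ is approximated by kernels of low rank. Let $\lambda_1\ge\lambda_2\ge\cdots\ge0$ be the eigenvalues of $\Gamma$, and let $\Delta_h^m$ be the $m$th difference with step $h\in\mathbb R^{2d}$. We use two conditions.
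\begin{itemize}
\item[(A.2)] For some $2\le r\le\infty$, $d/r<s<m$ and $C_2>0$, we have $\|\Delta_h^m\Gamma\|_{L^r}\le C_2\|h\|^s$ for all $h$, the norm being taken over $\{z:z,\,z+mh\in I^2\}$.
\item[(A.3)] For some $q$ with $2q\ge s/d-1/r$ and some $C_3>0$, we have $\sum_{j>k}\lambda_j\le C_3k^{-2q}$ for all $k\ge1$.
\end{itemize}
Assumption (A.2) bounds $\Gamma$ in the Besov space $B^s_{r,\infty}(I^2)$. Let $s'$ be the largest integer strictly below $s$. A \textit{H\"older ball of order $s$} consists of the kernels whose partial derivatives up to order $s'$ are bounded by a fixed positive constant, and whose derivatives of order $s'$ are H\"older continuous with exponent $s-s'$ and the same constant. Such kernels satisfy (A.2) with $r=\infty$.

We will use (A.2) only through a standard consequence of Whitney's inequality (see DeVore and Popov \cite{DP}): there are piecewise polynomials $g_l\in V_l\otimes V_l$ with
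\begin{equation}\label{whitney}
\|\Gamma-g_l\|\le\|\Gamma-g_l\|_{L^r}\le C2^{-ls},\qquad l\ge0 .
\end{equation}
Under (A.1) this also holds for $l=-1$ with $g_{-1}=0$. As $P_lg_lP_l^*=g_l$, it follows that
\begin{equation}\label{bias}
\|\Gamma-\Gamma_l\|\le C2^{-ls},\qquad\|\Theta_l\|\le C2^{-ls}.
\end{equation}

Assumption (A.3) is the condition on eigenvalues which governs the rates in \cite{CKS}. The next lemma shows that for the smallest admissible $q$ it is no restriction. For H\"older kernels such eigenvalue bounds are classical; see K\"uhn \cite{Ku}.

\begin{lemma}\label{lem1}
Assume \textup{(A.1)} and \textup{(A.2)}, and let $u=s-d/r$. Then $\varepsilon_l^2\le C2^{-lu}$ for all $l\ge-1$. In particular, \textup{(A.3)} holds with $2q=u/d$ and a suitable $C_3$.
\end{lemma}

\begin{proof}
By (A.1), $\varepsilon_{-1}^2=\Tr(\Gamma)\le C$. For $l\ge0$, the orthogonal complement of $V_l$ in $V_{l+1}$ has an orthonormal basis with $m^d(2^d-1)$ elements supported on each cell $c$ of level $l$. If $e$ is one of them, then $e\otimes e$ is orthogonal to $g_l$, and hence
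\[
\langle\Gamma e,e\rangle\le\|\Gamma-g_l\|_{L^2(c\times c)}\le2^{-ld(1-2/r)}\|\Gamma-g_l\|_{L^r(c\times c)} .
\]
Summing over the basis and using H\"older's inequality over the $2^{ld}$ cells gives
\[
\varepsilon_l^2-\varepsilon_{l+1}^2\le C2^{ld/r}\|\Gamma-g_l\|_{L^r}\le C2^{-lu}.
\]
Since $\varepsilon_l\to0$ and $u>0$, the first assertion follows. The second follows from $\sum_{j>N_l}\lambda_j\le\varepsilon_l^2$.
\end{proof}

We now come to the splitting argument described in the Introduction.

\begin{lemma}\label{lem2}
Assume \textup{(A.1)--(A.3)}. For all $l\ge0$ and $k\ge1$ there is a symmetric $A\in V_l\otimes V_l$ of rank at most $2k$ such that
\begin{equation}\label{lowrank}
\|\Theta_l-A\|^2\le C\min\bigl\{k^{-(2q+1)}2^{-lu},\ k^{-(2q+1/2)}2^{-ls}\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q_l=P_l-P_{l-1}$. For every symmetric kernel $K$ we have $P_lKP_l^*-P_{l-1}KP_{l-1}^*=P_lKQ_l^*+Q_lKP_{l-1}^*$, so that
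\begin{equation}\label{increment}
\|P_lKP_l^*-P_{l-1}KP_{l-1}^*\|\le C\|Q_lK\| .
\end{equation}
Write $\Gamma=\Gamma'+\Gamma''$, where $\Gamma'$ consists of the $k$ leading spectral components, and take $A=P_l\Gamma'P_l^*-P_{l-1}\Gamma'P_{l-1}^*$. By (\ref{increment}), $\|\Theta_l-A\|\le C\|Q_l\Gamma''\|$. Put $S=Q_l\Gamma^{1/2}$. Since $(\Gamma'')^2=\Gamma^{1/2}\Gamma''\Gamma^{1/2}$,
\[
\|Q_l\Gamma''\|^2=\Tr(\Gamma''S^*S)\le\min\bigl\{\lambda_{k+1}\Tr(SS^*),\ \|\Gamma''\|\,\|SS^*\|\bigr\}.
\]
By (A.3) and monotonicity, $\lambda_{k+1}\le Ck^{-2q-1}$ and $\|\Gamma''\|^2\le\lambda_{k+1}\sum_{j>k}\lambda_j\le Ck^{-4q-1}$. Moreover, $Q_l$ vanishes on $V_{l-1}$. Lemma \ref{lem1} and (\ref{whitney}) therefore give
\[
\Tr(SS^*)=\E\|Q_l(X-\mu)\|^2\le C\varepsilon_{l-1}^2\le C2^{-lu},\qquad
\|SS^*\|=\|Q_l(\Gamma-g_{l-1})Q_l^*\|\le C2^{-ls}.\qedhere
\]
\end{proof}

The right-hand side of (\ref{lowrank}) falls to the order $2^{-2ls}$ of the squared bias once $k\ge2^{l\theta}$, where
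\begin{equation}\label{theta}
\theta=\min\Bigl\{\frac{s+d/r}{2q+1},\ \frac{s}{2q+1/2}\Bigr\}.
\end{equation}
At the finest relevant level one thus has to estimate about $2^{l(d+\theta)}$ parameters rather than $2^{2ld}$. When $2q=s/d-1/r$, the minimum in (\ref{theta}) is attained by the first term, and
\begin{equation}\label{theta0}
\theta=d\,\frac{s+d/r}{s+d-d/r}.
\end{equation}
This equals $ds/(s+d)$ for $r=\infty$ and $d$ for $r=2$. Larger values of $q$ decrease $\theta$, so $0<\theta\le d$ in all cases. From now on $\mathcal R_{n,p}$ denotes the expression (\ref{rate}) with $\theta$ given by (\ref{theta}).

\begin{theorem}\label{thm2}
Assume \textup{(A.1)--(A.3)} and fix $\rho\ge\rho_0$. Then
\[
\E\|\widehat\Gamma-\Gamma\|^2\le C\,\mathcal R_{n,p},
\]
where $C$ also depends on $\rho$. Under \textup{(A.1)} and \textup{(A.2)} alone, the bound holds with $\theta$ given by \textup{(\ref{theta0})}.
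\end{theorem}

The estimator uses the constants in (A.1), through $f_0$ and $\rho_0$. It does not use $s$, $r$, $q$, $C_2$ or $C_3$. The bound therefore holds simultaneously for all these classes with $s<m$.

\subsection{Optimality of the rates}\label{sec32}

Fix all constants in (A.1)--(A.3) and a number $0<\sigma\le C_1/2$. Let $\mathcal P$ be the set of models (\ref{model}) which satisfy these assumptions and in which $X$ is a centered Gaussian process, $f\equiv1$ and $\delta_{ij}\sim N(0,\sigma^2)$. A lower bound over $\mathcal P$ is also a lower bound over the full class.

\begin{proposition}\label{prop1}
There is a constant $c_0>0$, independent of $n$ and $p$, such that
\[
\inf_{\bar\Gamma}\sup_{\mathcal P}\Prob\bigl(\|\bar\Gamma-\Gamma\|^2\ge c_0\mathcal R_{n,p}\bigr)\ge\frac14,
\]
where the infimum is over all estimators. If $r=\infty$, the same is true when $\Gamma$ is further required to be infinitely differentiable and to lie in a given H\"older ball of order $s$.
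\end{proposition}

Thus $\mathcal R_{n,p}$ is the minimax rate under (A.1)--(A.3). In particular, Theorem \ref{thm2} and Proposition \ref{prop1} answer the question raised in the Introduction.

\begin{corollary}\label{cor1}
Let $s>0$ and $d\ge1$. Over the models satisfying \textup{(A.1)} whose covariance function lies in a given H\"older ball of order $s$,
\[
\inf_{\bar\Gamma}\sup\E\|\bar\Gamma-\Gamma\|^2\asymp
n^{-1}+(np)^{-2s/(2s+d)}+(np^2)^{-2s/(2s+d+ds/(s+d))},
\]
uniformly in $n\ge1$ and $p\ge2$.
\end{corollary}

Whenever $\theta<d$ there are three regimes, separated by $p\asymp n^{\theta/(2s+d-\theta)}$ and $p\asymp n^{d/(2s)}$. For curves whose covariance function has bounded second derivatives,
\[
\mathcal R_{n,p}\asymp
\begin{cases}
(np^2)^{-12/17},& p\le n^{2/13},\\
(np)^{-4/5},& n^{2/13}\le p\le n^{1/4},\\
n^{-1},& p\ge n^{1/4}.
\end{cases}
\]
The boundary $p\asymp n^{1/4}$ found by Zhang and Wang \cite{ZW} is therefore the correct threshold for the parametric rate. Below it their rate can be improved, and a second transition appears at $n^{2/13}$.

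Let us compare these results with the closest earlier ones. The class of Yan and Yao \cite{YY} corresponds to $d=1$, $r=2$ and the smallest value of $q$. Then $\theta=1$, the middle term of $\mathcal R_{n,p}$ is dominated by the other two, and we recover their rate (\ref{classical}). Formula (\ref{theta0}) shows that $r=2$ is the only value in $[2,\infty]$ for which the bivariate rate is optimal. We note that \cite{YY} requires only four moments of $X(t)$, while (A.1) requires exponential moments. We do not know whether Theorem \ref{thm2} has an analogue under four moments.

Cai and Yuan \cite{CY} and Chang and Hu \cite{CH} assume that the sample paths have Sobolev regularity $\beta$. The resulting rate is $n^{-1}+(np)^{-2\beta/(2\beta+1)}$, with a logarithmic factor in \cite{CY} which is removed in \cite{CH}. A covariance function of H\"older order $s$ guarantees this regularity only for $\beta<s/2$, so that these results do not improve on (\ref{classical}) for our class. Koltchinskii, Lounici and Tsybakov \cite{KLT} combine Sobolev smoothness with a prescribed bound on the rank, for processes observed in white noise, and obtain rates between the univariate and the bivariate one. Corollary \ref{cor1} involves no condition on the rank, the eigenfunctions or the gaps between eigenvalues.

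\section{Case of linear smoothers}\label{sec4}

One may ask whether a sharper analysis of existing estimators would already give the rate $\mathcal R_{n,p}$. We call $\bar\Gamma$ a \textit{linear smoother} if it is a linear combination of $1$, the observations $W_{ij}$ and their products $W_{ij}W_{i'j'}$, with coefficients in $L^2(I^2)$ which depend only on the design. This covers local polynomial, quadratically penalized spline and projection estimators, also after subtraction of a linearly smoothed mean, provided that their tuning parameters do not depend on the $W_{ij}$.

\begin{proposition}\label{prop2}
There is a constant $c_0>0$, independent of $n$ and $p$, such that every linear smoother satisfies
\[
\sup_{\mathcal P}\E\|\bar\Gamma-\Gamma\|^2\ge c_0(np^2)^{-2s/(2s+2d)} .
\]
This remains true if $\Gamma$ is required to have rank one and to lie in a given H\"older ball of order $s$.
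\end{proposition}

If $\theta<d$ and $p=o(n^{d/(2s)})$, this bound is of larger order than $\mathcal R_{n,p}$. The models in $\mathcal P$ are Gaussian, so the advantage of $\widehat\Gamma$ over linear smoothers is not a consequence of our moment condition. In ordinary regression, linear estimators lose in rate over Besov classes only when $r<2$ (Donoho and Johnstone \cite{DJ}). Here they lose for every $r>2$, because they cannot make use of the positivity of $\Gamma$.

\section{Proof of the results}\label{sec5}

\subsection{Proof of Theorem \ref{thm1}}

For a random element $\xi$ of a Hilbert space write $|\xi|_\nu=(\E\|\xi\|^\nu)^{1/\nu}$. If the $\xi_j$ are independent and centered, symmetrization and the Kahane--Khintchine inequality give
\begin{equation}\label{MZ}
\Bigl|\sum_j\xi_j\Bigr|_\nu\le C\nu\Bigl(\sum_j|\xi_j|_\nu^2\Bigr)^{1/2},\qquad\nu\ge2 .
\end{equation}

We also need Corollary 2.7 of Brailovskaya and van Handel \cite{BvH}. Let $Z$ be a sum of independent, centered, symmetric $N\times N$ matrices, $N\ge2$, each of operator norm at most $R$. Let $Z^G$ be the centered symmetric Gaussian matrix whose entries have the same covariances as those of $Z$. Put $\sigma_1^2=\|\E Z^2\|_\op$, and let $\sigma_2^2$ be the supremum of $\E|\langle x,Zy\rangle|^2$ over unit vectors $x,y$. Then, with a universal constant $C$ and for all $t\ge0$,
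\[
\Prob\Bigl(\bigl|\|Z\|_\op-\E\|Z^G\|_\op\bigr|>C\bigl(\sigma_2t^{1/2}+R^{1/3}\sigma_1^{2/3}t^{2/3}+Rt\bigr)\Bigr)\le Ne^{-t}.
\]
Suppose that $\E\langle Z,A\rangle^2\le v^2\|A\|^2$ for all matrices $A$. Then $\sigma_2\le v$ and $\sigma_1\le v\sqrt N$, and a $1/4$-net of the unit sphere gives $\E\|Z^G\|_\op\le Cv\sqrt N$. Since $R^{1/3}\sigma_1^{2/3}t^{2/3}\le\sigma_1+Rt^2$, we obtain
\begin{equation}\label{matrixtail}
\Prob\bigl(\|Z\|_\op>C(v\sqrt N+v\sqrt t+Rt^2)\bigr)\le Ne^{-t},\qquad t\ge1 .
\end{equation}

Now fix $l\le J$ and omit this index where no confusion can arise. Note that $\omega^2\le m^d$. We say that a nonnegative random variable is \textit{controlled} if it is at most $C\omega+\zeta$ for some $\zeta\ge0$ with
\[
\E\zeta^2\le C\Bigl(\frac{\omega^2}n+\frac1{np}\Bigr).
\]
We will use the following criterion. Let $\bar\xi$ be the average of i.i.d.\ centered vectors or matrices $\xi_1,\ldots,\xi_n$ such that
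\begin{equation}\label{crit}
\E\|\xi_1\|^4\le C(N/p)^2\quad\text{and}\quad\E\langle\xi_1,A\rangle^2\le C\|A\|^2/p\quad\text{for all }A .
\end{equation}
Then $\|\bar\xi\|$ and $\|\bar\xi\|^2$ are controlled. Indeed, $\E\|\bar\xi\|^2\le C\omega^2$ and
\[
\operatorname{Var}\|\bar\xi\|^2\le n^{-3}\E\|\xi_1\|^4+2n^{-2}\E\langle\xi_1,\xi_2\rangle^2\le C\omega^2\Bigl(\frac{\omega^2}n+\frac1{np}\Bigr).
\]
With $\zeta=\bigl|\|\bar\xi\|^2-\E\|\bar\xi\|^2\bigr|/\omega$ we have $\|\bar\xi\|^2\le C\omega^2+\omega\zeta$, and hence also $\|\bar\xi\|\le C\omega+\zeta$.

The proof proceeds in four steps. The first three decompose the error of $\widetilde\Gamma_l$, and the last one uses the definition of $\widehat\Theta_l$.

\medskip
\textit{Step 1. The terms of first order.}
Let $T$ have density $f$, and put $G=\E(\phi(T)\phi(T)^\top)$ and $\psi=G^{-1}\phi$. The matrix $G$ is block diagonal, with one block for each cell, and its eigenvalues lie in $[f_0,f_1]$. Thus each coordinate of $\psi$ is supported on one cell, and
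\begin{equation}\label{psi}
\|\psi(t)\|^2\le CN,\qquad\|\E(\psi(T)\psi(T)^\top)\|_\op\le C .
\end{equation}
The coefficient vector of $P_lX_i$ is $x_i=\E(W_{ij}\psi(T_{ij})\mid X_i)$. Set
\[
\eta_{ij}=W_{ij}\psi(T_{ij})-x_i,\qquad\bar\eta_i=\frac1p\sum_j\eta_{ij},\qquad\bar\eta=\frac1n\sum_i\bar\eta_i,\qquad\bar x=\frac1n\sum_ix_i .
\]
Given $X_i$, the $\eta_{ij}$ are i.i.d.\ and centered. By (A.1), $|x_i|_\nu\le C\nu$, and $|W_{ij}|_\nu\le C\nu$ holds even conditionally on the design. Applying (\ref{MZ}) conditionally on $X_i$, we get
\begin{equation}\label{eta}
|\eta_{ij}|_\nu\le C\nu\sqrt N,\qquad|\bar\eta_i|_\nu\le C\nu^2\sqrt{N/p},\qquad\nu\ge2 .
\end{equation}

Let $\Gamma^{(n)}=n^{-1}\sum_i(X_i-\overline X)\otimes(X_i-\overline X)$ be the empirical covariance of the unobserved functions, and let $F_l=P_l(\Gamma^{(n)}-\Gamma)P_l^*$. Expanding the products in $\widehat S$ and $\widehat v\widehat v^\top$ gives
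\begin{equation}\label{hoeffding}
G^{-1}(\widehat S-\widehat v\widehat v^\top)G^{-1}=\Gamma_l+F_l+Z+U+U^\top-\bar\eta\bar\eta^\top,
\end{equation}
where
\[
U=\frac1n\sum_ix_i\bar\eta_i^\top-\bar x\bar\eta^\top,\qquad
Z=\sum_iZ_i,\qquad Z_i=\frac1{np(p-1)}\sum_{j\ne j'}\eta_{ij}\eta_{ij'}^\top .
\]

Both $\xi_i=\bar\eta_i$ and $\xi_i=x_i\bar\eta_i^\top$ satisfy (\ref{crit}). The bounds on the fourth moments follow from (\ref{eta}). For the second condition, $\E(W_{11}^2\|x_1\|^2\mid T_{11})\le C$ and (\ref{psi}) give
\[
\E(x_1^\top A\bar\eta_1)^2\le p^{-1}\E\bigl(W_{11}^2\|x_1\|^2\|A\psi(T_{11})\|^2\bigr)\le C\|A\|^2/p,
\]
and the same calculation without $x_1$ applies to $\bar\eta_1$. Furthermore,
\[
\|\bar x\bar\eta^\top\|\le C\|\bar\eta\|+\|\bar x-\E x_1\|\,\|\bar\eta\|,
\]
and by (\ref{MZ}) with $\nu=4$ the last product has second moment at most $C\omega^2/n$. Hence $\|U+U^\top-\bar\eta\bar\eta^\top\|$ is controlled.

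\medskip
\textit{Step 2. The degenerate term.}
In $Z_i$, the contributions of distinct unordered pairs $\{j,j'\}$ are uncorrelated. Conditional centering reduces second moments, so that
\[
\E(\eta_{11}^\top A\eta_{12})^2\le\E\bigl(W_{11}^2W_{12}^2(\psi(T_{11})^\top A\psi(T_{12}))^2\bigr)\le C\|A\|^2 .
\]
It follows that
\begin{equation}\label{weakvar}
n\,\E\langle Z_1,A\rangle^2\le v^2\|A\|^2,\qquad\text{where }v^2=\frac C{np^2}.
\end{equation}
Next, $np(p-1)\|Z_i\|\le p^2\|\bar\eta_i\|^2+\sum_j\|\eta_{ij}\|^2$, so (\ref{eta}) yields $|Z_i|_\nu\le C_4\nu^4\omega^2$ for some constant $C_4$. Take $\nu=2+3\log N$ and $R=eC_4\nu^4\omega^2$, and define
\[
Z'=\sum_i\bigl(Z_i\mathbf 1_{\{\|Z_i\|\le R\}}-\E(Z_i\mathbf 1_{\{\|Z_i\|\le R\}})\bigr).
\]
By Markov's inequality,
\begin{equation}\label{trunc}
\E\|Z-Z'\|^2\le n\,\E\bigl(\|Z_1\|^2\mathbf 1_{\{\|Z_1\|>R\}}\bigr)\le nR^2e^{-\nu}\le\frac{C\nu^8}{Nnp^2}\le\frac C{np^2}.
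\end{equation}

The summands of $Z'$ are bounded by $2R$, and (\ref{weakvar}) gives $\E\langle Z',A\rangle^2\le v^2\|A\|^2$. We apply (\ref{matrixtail}) with $t=t_0+y$, where $t_0=1+5\log N$ and $y\ge0$. By (\ref{thresholds}), $v\sqrt N+v\sqrt{t_0}+Rt_0^2\le C\tau$. Thus, for some constant $C_5$,
\[
\Prob\bigl(\|Z'\|_\op>C_5\tau+C(v\sqrt y+Ry^2)\bigr)\le N^{-4}e^{-y}.
\]
Let $Z''$ be obtained from $Z'$ by clipping its eigenvalues to $[-C_5\tau,C_5\tau]$. Integration over $y$ gives
\begin{equation}\label{clip}
\E\|Z'-Z''\|^2\le N\,\E(\|Z'\|_\op-C_5\tau)_+^2\le CN^{-3}(v^2+R^2)\le\frac C{np^2}.
\end{equation}
So $\|Z''\|_\op\le C_5\tau$, and $\|Z-Z''\|$ is controlled by (\ref{trunc}) and (\ref{clip}).

\medskip
\textit{Step 3. The unknown design density.}
Let $M=\check G^{-1}G$. Then $\|M\|_\op\le f_1/f_0$, and $\widetilde\Gamma_l$ is obtained by multiplying (\ref{hoeffding}) by $M$ on the left and by $M^\top$ on the right. A subscript $c$ will denote the diagonal block belonging to the cell $c$. The block $\check G_c$ is the projection of $\widehat G_c$ onto the convex set of symmetric matrices with eigenvalues at least $f_0$. This set contains $G_c$, so $\|\check G_c-G_c\|\le\|\widehat G_c-G_c\|$. For a symmetric matrix $K$, let $K_{c\cdot}$ denote its rows belonging to $c$. Since $M-\mathrm{Id}=\check G^{-1}(G-\check G)$,
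\begin{equation}\label{gram}
\|MKM^\top-K\|^2\le C\|(M-\mathrm{Id})K\|^2\le C\sum_c\|\widehat G_c-G_c\|^2\|K_{c\cdot}\|^2 .
\end{equation}

First take $K=\Gamma_l=\E(\Gamma(T_{11},T_{12})\psi(T_{11})\psi(T_{12})^\top)$. The kernel $\Gamma$ is bounded, and each coordinate of $\psi(T)$ has absolute mean at most $CN^{-1/2}$. The entries of $K$ are therefore at most $C/N$ in absolute value, and (\ref{gram}) gives
\[
\|M\Gamma_lM^\top-\Gamma_l\|\le CN^{-1/2}\|\widehat G-G\| .
\]
The right-hand side is controlled, since $\xi_i=N^{-1/2}p^{-1}\sum_j(\phi(T_{ij})\phi(T_{ij})^\top-G)$ satisfies (\ref{crit}). Here we use (\ref{MZ}) for the first condition, and $\E(\phi(T)^\top A\phi(T))^2\le CN\,\E\|A\phi(T)\|^2\le CN\|A\|^2$ for the second.

Next take $K=F_l$. This matrix is independent of the design and satisfies $\E\|F_l\|^2\le C/n$. Each cell has probability at most $C/N$, so $\E\|\widehat G_c-G_c\|^2\le C\omega^2$. By (\ref{gram}), $\E\|MF_lM^\top-F_l\|^2\le C\omega^2/n$.

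Combining Steps 1--3 and setting $D_l=MZ''M^\top$, we arrive at
\begin{equation}\label{decomp}
\widetilde\Gamma_l=\Gamma_l+F_l+D_l+L_l,\qquad\|D_l\|_\op\le C\tau_l,\qquad\|L_l\|\text{ controlled}.
\end{equation}

\medskip
\textit{Step 4. The penalized fit.}
Let $Y_i=X_i-\mu$ and $Q_l=P_l-P_{l-1}$. We have $\Gamma^{(n)}-\Gamma=n^{-1}\sum_i(Y_i\otimes Y_i-\Gamma)-\overline Y\otimes\overline Y$. Inequality (\ref{increment}), which uses only (A.1), gives
\[
\E\|F_l-F_{l-1}\|^2\le\frac Cn\E\bigl(\|Q_lY_1\|^2\|Y_1\|^2\bigr)+C\,\E\bigl(\|Q_l\overline Y\|^2\|\overline Y\|^2\bigr)\le\frac{C\varepsilon_{l-1}}n .
\]
In the last step we used $\|Q_ly\|^2\|y\|^2\le C\|Q_ly\|\,\|y\|^3$ and the Cauchy--Schwarz inequality, together with $\E\|Q_lY_1\|^2=n\E\|Q_l\overline Y\|^2\le C\varepsilon_{l-1}^2$ and $|\overline Y|_6\le Cn^{-1/2}$.

The sequences $\tau_l$ and $\omega_l$ are increasing. Subtracting (\ref{decomp}) at two consecutive levels, with all terms equal to zero at level $-1$, we find a constant $C_6$ such that
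\[
\widetilde\Theta_l=\Theta_l+D+L,\qquad\|D\|_\op\le C_6\tau,\qquad\|L\|\le C_6\omega+\zeta,
\]
where $\E\zeta^2\le C((\varepsilon_{l-1}+\omega^2)/n+1/(np))$.

The rest is the usual argument for rank penalties \cite{BSW}. For any symmetric $A\in V_l\otimes V_l$, the definition of $\widehat\Theta$ implies
\[
\|\widehat\Theta-\Theta\|^2\le\|A-\Theta\|^2+2\langle D+L,\widehat\Theta-A\rangle+\rho\pen(A)-\rho\pen(\widehat\Theta).
\]
We have $\langle D,K\rangle\le\|D\|_\op\rank(K)^{1/2}\|K\|$ for every $K$. Also, $\widehat\Theta-A=0$ unless one of $A$ and $\widehat\Theta$ is nonzero. With $H=\pen(A)+\pen(\widehat\Theta)$ it follows that
\begin{align*}
2\langle D+L,\widehat\Theta-A\rangle&\le2\bigl(C_6\sqrt{2H}+\zeta\bigr)\|\widehat\Theta-A\|\\
&\le16C_6^2H+8\zeta^2+\tfrac12\|\widehat\Theta-\Theta\|^2+\tfrac12\|A-\Theta\|^2 .
\end{align*}
For $\rho\ge\rho_0:=16C_6^2$ we conclude that
\[
\|\widehat\Theta-\Theta\|^2\le3\|A-\Theta\|^2+4\rho\pen(A)+16\zeta^2 .
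\]
Taking expectations proves (\ref{oracle}).

\subsection{Proof of Theorem \ref{thm2}}

Let $O_l$ denote the minimum in (\ref{oracle}). Since $\Gamma_J=\sum_{l\le J}\Theta_l$, Minkowski's inequality and Theorem \ref{thm1} give
\[
(\E\|\widehat\Gamma-\Gamma\|^2)^{1/2}\le\|\Gamma-\Gamma_J\|+\sum_{l=0}^JO_l^{1/2}
+\frac C{\sqrt n}\sum_{l=0}^J\bigl(\varepsilon_{l-1}^{1/2}+\omega_l\bigr)+\frac{C(J+1)}{\sqrt{np}} .
\]
The first term is at most $C(np)^{-s/d}$ by (\ref{bias}). The sum in the third term is bounded, by Lemma \ref{lem1} and the geometric growth of $\omega_l$. Finally, $J+1\le C\log(np)$. These three terms are thus at most $C\mathcal R_{n,p}^{1/2}$. Put
\[
B=\min\bigl\{(np)^{1/(2s+d)},\ (np^2)^{1/(2s+d+\theta)}\bigr\}.
\]
As $B^{-2s}\le\mathcal R_{n,p}$, it remains to show that $\sum_lO_l^{1/2}\le CB^{-s}$.

For $2^l>B$ we take $A=0$. Then $O_l\le C2^{-2ls}$ by (\ref{bias}), and these levels contribute at most $CB^{-s}$.

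Now let $2^l\le B$, so that $\omega_l^2\le C2^{-2ls}$. Let $(\alpha,\beta)$ be either of the pairs $(2q+1,u)$ and $(2q+1/2,s)$. Lemma \ref{lem2} with $k=\lceil(2^{-l\beta}\tau_l^{-2})^{1/(\alpha+1)}\rceil$ yields
\begin{equation}\label{level}
O_l\le C\Bigl(\omega_l^2+\tau_l^2+\bigl(\tau_l^{2\alpha}2^{-l\beta}\bigr)^{1/(\alpha+1)}\Bigr).
\end{equation}
We distinguish two cases according to the larger term of $\tau_l$.

If $\tau_l\le2(l+1)^6\omega_l^2$, we use the first pair. Then $\alpha\ge1$, and (\ref{level}) gives
\[
O_l\le C\omega_l^2\Bigl(1+(l+1)^{12}\bigl(2^{-2ls}+2^{-lu/(\alpha+1)}\bigr)\Bigr)\le C\omega_l^2 .
\]

Otherwise $\tau_l^2\le4\omega_l^2/p$. By (\ref{theta}) one of the pairs satisfies $\theta=(2s-\beta)/\alpha$. We use that pair, choosing the first in case of a tie. It satisfies $d\alpha>\beta$. For the first pair this follows from $2qd\ge u$. The second pair is used only if $s/\alpha$ is strictly smaller than the first term in (\ref{theta}), which is at most $d$. Now (\ref{level}) gives
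\[
O_l\le C\bigl(\omega_l^2+\gamma(2^l)\bigr),\qquad\text{where }
\gamma(x)=\bigl(x^{d\alpha-\beta}(np^2)^{-\alpha}\bigr)^{1/(\alpha+1)} .
\]

The last bound on $O_l$ is therefore valid in both cases. Both $\omega_l$ and $\gamma(2^l)$ grow geometrically in $l$, so
\[
\sum_{2^l\le B}O_l^{1/2}\le C\Bigl(\frac{B^d}{np}+\gamma(B)\Bigr)^{1/2}.
\]
From $np\ge B^{2s+d}$ we get $B^d/(np)\le B^{-2s}$. From $np^2\ge B^{2s+d+\theta}$ and $\alpha\theta=2s-\beta$ we get $\gamma(B)\le B^{-2s}$. This proves the first assertion. The second follows from Lemma \ref{lem1}.

\subsection{Proof of Proposition \ref{prop1}}

It suffices to prove the bound for each of the three terms of $\mathcal R_{n,p}$ separately. We use Fano's inequality and the two-point method; see Tsybakov \cite{Ts}, Chapter 2. The two nonparametric terms come from one family of processes, which couples a coarse and a fine scale.

Let $B\ge32$ and $1\le B_1\le B^{\theta/d}$ be integers, and put $k=B_1^d$ and $N=B^d$. Then $B_1\le B$, and (\ref{theta}) implies
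\begin{equation}\label{constraints}
k^{2q+1}\le B^{s+d/r},\qquad k^{2q+1/2}\le B^s .
\end{equation}
Fix an infinitely differentiable function with compact support in $(0,1)^d$ and unit $L^2$ norm. Divide $[0,1/2]^d$ into $k$ congruent cubes and $[1/2,1]^d$ into $N$ congruent cubes. By translating and dilating the fixed function to these cubes, without changing its height, we obtain functions $e_1,\ldots,e_k$ and $\chi_1,\ldots,\chi_N$. They have disjoint supports, and $\|e_a\|^2=2^{-d}/k$, $\|\chi_c\|^2=2^{-d}/N$.

For a sign matrix $w\in\{-1,1\}^{k\times N}$ and a small constant $\kappa>0$ define
\begin{equation}\label{family}
X=\sqrt\kappa\sum_{a=1}^k\xi_a\Bigl(k^{-q}e_a+k^qB^{-s}\sum_{c=1}^Nw_{ac}\chi_c\Bigr),
\end{equation}
where the $\xi_a$ are independent standard normal variables. The covariance function is $\Gamma_w=\kappa(K_1+K_2+K_3)$ with
\begin{gather*}
K_1=k^{-2q}\sum_ae_a\otimes e_a,\qquad
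K_2=B^{-s}\sum_{a,c}w_{ac}(e_a\otimes\chi_c+\chi_c\otimes e_a),\\
K_3=k^{2q}B^{-2s}\sum_{c,c'}(w^\top w)_{cc'}\,\chi_c\otimes\chi_{c'} .
\end{gather*}

We first verify the assumptions. If $w$ is uniformly distributed, the diagonal entries of $w^\top w$ equal $k$ and the others are sums of $k$ independent signs. By the inequalities of Khintchine and Markov, there is a set $\mathcal W$ containing at least half of all sign matrices on which
\[
\Bigl(N^{-2}\sum_{c,c'}|(w^\top w)_{cc'}|^r\Bigr)^{1/r}\le C\bigl(kN^{-1/r}+\sqrt k\bigr).
\]
For $r=\infty$ the left-hand side is read as a maximum, and the bound holds for all $w$. Let $w\in\mathcal W$. Using the disjoint supports, the condition $2q\ge s/d-1/r$ and (\ref{constraints}), we see that every partial derivative $\partial^j$ of order $0\le j\le m$ satisfies
\begin{align*}
\|\partial^jK_1\|_{L^r}&\le CB_1^jk^{-2q-1/r}\le CB_1^{j-s},\\
\|\partial^jK_2\|_{L^r}&\le CB^{j-s},\\
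\|\partial^jK_3\|_{L^r}&\le CB^jk^{2q}B^{-2s}\bigl(kB^{-d/r}+\sqrt k\bigr)\le CB^{j-s}.
\end{align*}
If a kernel $K$ satisfies $\|\partial^jK\|_{L^r}\le Cx^{j-s}$ for some $x\ge1$ and all $j\le m$, then
\begin{equation}\label{onescale}
\|\Delta_h^mK\|_{L^r}\le Cx^{-s}\min\{1,(x\|h\|)^m\}\le C\|h\|^s .
\end{equation}
For $r=\infty$, the same argument applied to first differences of $\partial^{s'}K$ bounds the H\"older norm of order $s$. Thus, for small $\kappa$, (A.2) holds, and for $r=\infty$ the kernel $\Gamma_w$ lies in the given H\"older ball.

By the second inequality in (\ref{constraints}),
\[
\sup_t\Gamma_w(t,t)\le C\kappa\bigl(k^{-2q}+k^{2q+1}B^{-2s}\bigr)\le C\kappa k^{-2q}.
\]
For small $\kappa$ this gives (A.1). It also gives (A.3), because $\Gamma_w$ has rank $k$ and trace at most $C\kappa k^{-2q}$. The choice of $\kappa$ does not depend on $B$ or $B_1$.

Let $\mathcal W_0$ be a maximal subset of $\mathcal W$ whose elements differ pairwise in more than $kN/4$ entries. By Hoeffding's inequality, a Hamming ball of radius $kN/4$ contains at most a fraction $e^{-kN/8}$ of all sign matrices. Since $kN\ge32$,
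\[
\log|\mathcal W_0|\ge kN/8-\log2\ge kN/16\ge2 .
\]
For distinct $w,w'\in\mathcal W_0$ we have
\begin{equation}\label{separation}
4^{-d}\kappa^2B^{-2s}\le\|\Gamma_w-\Gamma_{w'}\|^2\le C\kappa^2B^{-2s}.
\end{equation}
The lower bound is obtained by restriction to $[0,1/2]^d\times[1/2,1]^d$, where only $K_2$ is nonzero. The upper bound holds because $K_1$ does not depend on $w$ and $r\ge2$.

Let $\mathrm{KL}(w,w')$ be the Kullback--Leibler divergence between the corresponding distributions of the data. Suppose that
\begin{equation}\label{fano}
\mathrm{KL}(w,w')\le kN/128\qquad\text{for all }w,w'\in\mathcal W_0 .
\end{equation}
Then Fano's inequality shows that every rule for identifying $w$ has maximal error probability at least $1-1/8-(\log2)/2>1/2$. By (\ref{separation}), every estimator then has squared error at least $4^{-d-1}\kappa^2B^{-2s}$ with probability at least $1/2$ for some $w$.

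\medskip
\textit{The third term.}
Take $B=\lceil32(np^2)^{1/(2s+d+\theta)}\rceil$ and $B_1=\lfloor B^{\theta/d}\rfloor$, so that $k\ge2^{-d}B^\theta$. Given the design, the observations on one subject are centered Gaussian, with covariance matrices $\Sigma$ and $\Sigma'$ under $w$ and $w'$. The eigenvalues of these matrices are at least $\sigma^2$. The sum of the divergences in the two directions equals
\[
\tfrac12\Tr\bigl(\Sigma^{-1}(\Sigma-\Sigma')\Sigma'^{-1}(\Sigma-\Sigma')\bigr)\le\frac{\|\Sigma-\Sigma'\|^2}{2\sigma^4}.
\]
The diagonal of $\Sigma-\Sigma'$ vanishes, since $\Gamma_w(t,t)$ does not depend on $w$. Averaging over the design and using (\ref{separation}), we obtain
\[
\mathrm{KL}(w,w')\le\frac{np^2}{2\sigma^4}\|\Gamma_w-\Gamma_{w'}\|^2\le C\sigma^{-4}\kappa^2B^{d+\theta}\le C\sigma^{-4}\kappa^2kN .
\]
Hence (\ref{fano}) holds for small $\kappa$, and $B^{-2s}$ is of order $(np^2)^{-2s/(2s+d+\theta)}$.

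\medskip
\textit{The second term.}
Take $B=\lceil32(np)^{1/(2s+d)}\rceil$ and $B_1=k=1$. Revealing the score $\xi_1$ of each subject can only increase the divergence. Given the scores, (\ref{family}) defines a Gaussian regression model with $np$ observations. Therefore
\[
\mathrm{KL}(w,w')\le\frac{np\,\kappa B^{-2s}}{2\sigma^2}\Bigl\|\sum_c(w_{1c}-w'_{1c})\chi_c\Bigr\|^2\le C\sigma^{-2}\kappa N .
\]
Again (\ref{fano}) holds for small $\kappa$, and $B^{-2s}$ is of order $(np)^{-2s/(2s+d)}$.

\medskip
\textit{The first term.}
Let $X$ be constant on $I$ and centered normal, with variance either $\kappa(1+n^{-1/2}/2)$ or $\kappa$. For small $\kappa$ both models belong to the class. Even if $X_1,\ldots,X_n$ are observed exactly, the divergence of the first from the second is at most $1/16$. By Pinsker's inequality every test has maximal error probability at least $1/4$. The squared distance between the two covariance functions is $\kappa^2/(4n)$, which completes the proof.

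\subsection{Proof of Proposition \ref{prop2}}

Let $B=\lceil(np^2)^{1/(2s+2d)}\rceil\ge2$ and $N=B^d$, and define $\chi_1,\ldots,\chi_N$ as in the preceding proof. For $w\in\{-1,1\}^N$ and a standard normal $\xi$, let
\[
X=\sqrt\kappa\,B^{-s/2}\xi\sum_cw_c\chi_c .
\]
With $\bar\chi_c=\chi_c/\|\chi_c\|$ and $\lambda=\kappa2^{-d}B^{-s-d}$, the covariance function is
\[
\Gamma_w=\lambda\sum_{c,c'}w_cw_{c'}\,\bar\chi_c\otimes\bar\chi_{c'} .
\]
It has rank one, and its derivatives of order $j\le m$ are bounded by $C\kappa B^{j-s}$. By the argument at (\ref{onescale}), for small $\kappa$ the model belongs to $\mathcal P$ and $\Gamma_w$ lies in the given H\"older ball.

Let $w$ be uniformly distributed, fix $c\ne c'$, and condition on the design. The variable $V=\langle\bar\Gamma-\Gamma_w,\bar\chi_c\otimes\bar\chi_{c'}\rangle$ is a polynomial of degree at most two in the observations, minus $\lambda w_cw_{c'}$. For $j<j'$ let $b_{ijj'}$ be the coefficient of $W_{ij}W_{ij'}$ in this polynomial, and put
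\[
z_{ijj'}=\bar\chi_c(T_{ij})\bar\chi_{c'}(T_{ij'})+\bar\chi_{c'}(T_{ij})\bar\chi_c(T_{ij'}).
\]

The variables $\sigma^{-2}\delta_{ij}\delta_{ij'}$, $j<j'$, together with $w_cw_{c'}$, form an orthonormal system. The inner product of $V$ with $\sigma^{-2}\delta_{ij}\delta_{ij'}$ is $\sigma^2b_{ijj'}$. Its inner product with $w_cw_{c'}$ is $\lambda(\langle b,z\rangle-1)$. To see this, note that linear terms, squares and products from different subjects all have conditional means which do not depend on $w$. The inequalities of Bessel and Cauchy--Schwarz now give
\[
\E\bigl(V^2\mid(T_{ij})_{i,j}\bigr)\ge\sigma^4\|b\|^2+\lambda^2(1-\langle b,z\rangle)^2\ge\frac1{\lambda^{-2}+\sigma^{-4}\|z\|^2}.
\]
We have $\E\|z\|^2=np(p-1)\le B^{2s+2d}$. By Jensen's inequality,
\[
\E V^2\ge\bigl(4^d\kappa^{-2}+\sigma^{-4}\bigr)^{-1}B^{-2s-2d}.
\]
The kernels $\bar\chi_c\otimes\bar\chi_{c'}$ are orthonormal. Summing over the $N(N-1)\ge B^{2d}/2$ pairs $c\ne c'$ shows that the risk, averaged over $w$, is at least a constant multiple of $B^{-2s}$. This proves the proposition.

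\end{document}
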